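# Total positivity of pointed forests counted by proper vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sokal conjectured that the matrix counting labeled forests by components and proper vertices is coefficientwise totally positive. We prove this property when every component carries $m\ge1$ marks. For one mark we give a subtraction-free formula for every minor and show that all minors are Schur positive. The proof yields a new criterion for the total positivity of Riordan arrays. The unmarked conjecture remains open; we prove it for minors of every order whose row and column indices interlace.

## 1. Introduction

Postnikov [9] discovered the hook length formula
$$(n+1)^{n-1}=\sum_B\frac{n!}{2^n}\prod_{v\in B}\Big(1+\frac1{h(v)}\Big),$$
where $B$ runs over unlabeled binary trees with $n$ vertices and $h(v)$ is the size of the subtree at $v$. Seo [10] explained it using *proper* vertices of labeled trees, those whose label is the smallest in their subtree.

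Give a labeled rooted tree $T$ with $\mathrm{pv}(T)$ proper vertices the weight $w(T)=a^{|T|-\mathrm{pv}(T)}b^{\mathrm{pv}(T)-1}$, and weight forests multiplicatively. Seo showed that the trees on $[n]$ have total weight
$$c_n=\prod_{i=1}^{n-1}\big(ia+(n-i)b\big).\tag{1}$$
If $P_{n,k}$ is the total weight of the forests on $[n]$ with $k$ trees, then Gessel and Seo [6] proved that, for $n\geq1$,
$$\sum_kP_{n,k}x^k=x\prod_{i=1}^{n-1}\big(x+ia+(n-i)b\big).$$

A matrix of polynomials is *coefficientwise totally positive* if all its minors have nonnegative coefficients. Sokal [11, §6] conjectured that $(P_{n,k})$ has this property. The case $a=0$ is classical, and he proved the case $a=b$. Zhu [13] recently treated the companion conjecture on Hankel minors for fixed numerical $a$ and $b$.

Here $a$ and $b$ remain indeterminates. For an integer $m$, put
$$V^{(m)}_{n,k}=\sum_{(\mathcal F,\mathcal A)}\ \prod_{T\in\mathcal A}|T|^m w(T)\prod_{T\in\mathcal F\setminus\mathcal A}x\,w(T),\tag{2}$$
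where $\mathcal F$ is a forest on $[n]$ and $\mathcal A$ is a set of $k$ of its trees. Sokal's matrix is $V^{(0)}$ at $x=0$. As an example, for $m=1$ and $x=0$ the minor on rows $3,4$ and columns $1,2$ is
$$72a^4+276a^3b+444a^2b^2+276ab^3+72b^4.$$

Call a polynomial *Schur positive* if it is a nonnegative combination of the products $x^is_\nu(a,b)$, where $s_\nu$ is a Schur polynomial. Such polynomials have nonnegative coefficients and are closed under addition and multiplication.

**Theorem 1.**

1. *For every $m\ge1$, the matrix $V^{(m)}$ is coefficientwise totally positive jointly in $x,a,b$. For $m=1$ all its minors are Schur positive.*
2. *For every $m\le-1$, it is not coefficientwise totally positive.*
3. *For $m=0$, the minor on rows $n_1<\dots<n_r$ and columns $k_1<\dots<k_r$ is Schur positive whenever $k_1\le n_1\le k_2\le n_2\le\dots\le k_r\le n_r$.*

This decides the question for every nonzero integer $m$. It falls short of Sokal's conjecture, since it does not cover all minors at $m=0$.

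The usual criteria for the matrix $([t^n]Y^k)$ assume that $Y/t$ or $Y'$ is a Pólya frequency series, either in $t$ or in $Y$ [2, 3, 4, 8]. None of them applies directly to the series arising for $m=1$. We use $tY'/Y$ instead.

Section 2 derives a recurrence for pointed forests, and Section 3 turns it into a formula for their minors. Section 4 states the general criterion and treats the other values of $m$.

## 2. Pointed forests

A *pointed tree* is a labeled rooted tree with one marked vertex. Thus $V^{(1)}_{n,k}$ counts forests with $k$ marked vertices lying in distinct trees. Let
$$F=\sum_{n\ge1}c_n\frac{t^n}{n!},\qquad \theta=t\frac{d}{dt},\qquad Z=\theta F,$$
so that $Z$ is the generating function for pointed trees. The exponential formula gives
$$V^{(m)}_{n,k}=\frac{n!}{k!}\,[t^n]\,e^{xF}(\theta^mF)^k.\tag{3}$$

**Lemma 2.** *We have*
$$F'=e^{bF}(1+aZ)\qquad\text{and}\qquad \theta Z=Z(1+aZ)(1+bZ).\tag{4}$$

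*Proof.* The first equation comes from deleting the root, as in [10]. Write $e^{bF}=\sum g_nt^n/n!$. Then $g_n$ counts forests on $[n]$ with weight $b$ for each proper vertex and $a$ for each improper one. The root of a tree on $[n+1]$ is proper exactly when its label is $1$. Hence $c_{n+1}=g_n+n(a/b)g_n$, which is the first equation.

Rewrite it as $te^{bF}=Z/(1+aZ)$. Logarithmic differentiation gives
$$1+bZ=\frac{\theta Z}{Z(1+aZ)},$$
which is the second. ∎

For $a=b=1$, the series $Z=\sum_{n\ge1}n^nt^n/n!$ has a branch point. Moreover,
$$Z/t=(1+Z)e^{Z/(1+Z)}\quad\text{and}\quad Z'=(1+Z)^3e^{Z/(1+Z)}$$
have essential singularities as functions of $Z$. Pólya frequency series are meromorphic in the plane, which is why the earlier criteria do not apply.

Set $M_{n,k}=[t^n]e^{xF}Z^k$ for $n,k\ge0$. This matrix is lower unitriangular, and by (3) its minors are positive rational multiples of those of $V^{(1)}$.

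**Lemma 3.** *Let $L$ be the matrix with*
$$L_{k,k}=k,\qquad L_{k+1,k}=k(a+b)+x,\qquad L_{k+2,k}=kab\qquad(k\ge0),$$
*and all other entries zero. Then*
$$nM_{n,k}=\sum_jM_{n,j}L_{j,k}.\tag{5}$$

*Proof.* By (4),
$$\theta(e^{xF}Z^k)=e^{xF}Z^k\big(xZ+k(1+aZ)(1+bZ)\big).$$
Take the coefficient of $t^n$. ∎

## 3. A formula for the minors

Equation (5) says that the rows of $M$ are left eigenvectors of $L$. Studying eigenvectors through compound matrices is an idea of Gantmacher and Krein [5]. Here the matrices are triangular and the eigenvalues do not involve $x,a,b$, so the idea gives information about individual coefficients.

For sets $N=\{n_1<\dots<n_r\}$ and $K=\{k_1<\dots<k_r\}$ of nonnegative integers, let $M[N,K]$ denote the minor on rows $N$ and columns $K$. Write $K\le N$ if $k_i\le n_i$ for all $i$, and $K<N$ if in addition $K\ne N$. A minor of a lower triangular matrix vanishes unless $K\le N$. Put $\pi(K)=k_1\cdots k_r$.

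Row $0$ of a lower unitriangular matrix is $(1,0,0,\dots)$. A minor using this row is therefore zero, or equals the minor obtained by deleting row and column $0$. So it suffices to consider $0\notin N$.

**Lemma 4.** *Over a commutative $\mathbb Q$-algebra, let $M$ be lower unitriangular, let $L$ be lower triangular with $L_{k,k}=k$, and suppose that (5) holds. If $0\notin N$, then*
$$M[N,K]=\sum_{K=K_0<K_1<\dots<K_s=N}\ \prod_{i=0}^{s-1}\frac{L[K_{i+1},K_i]}{\pi(N)-\pi(K_i)}.\tag{6}$$
*The sum is over chains of any length, and all denominators are positive integers.*

*Proof.* Both sides vanish unless $K\le N$, and both equal $1$ if $K=N$. Suppose $K<N$. Since the $n_i$ are positive, $\pi(K)<\pi(N)$. The Cauchy–Binet formula applied to (5) gives
$$\pi(N)\,M[N,K]=\sum_{K\le J\le N}M[N,J]\,L[J,K].$$
The term $J=K$ is $\pi(K)M[N,K]$. Consequently
$$M[N,K]=\sum_{K<J\le N}M[N,J]\,\frac{L[J,K]}{\pi(N)-\pi(K)},$$
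and (6) follows by induction on $\sum_i(n_i-k_i)$. ∎

It remains to examine the numerators. We use two standard facts [12, Ch. 7]. Every nonzero minor of the Toeplitz matrix $(e_{j-k})$ of elementary symmetric functions is a skew Schur function, and skew Schur functions are nonnegative combinations of Schur functions.

**Lemma 5.** *Every minor of the matrix $L$ in Lemma 3 is Schur positive.*

*Proof.* At $x=0$ we have $L_{j,k}=k\,e_{j-k}(a,b)$, so the assertion follows from these two facts.

For general $x$ we use the familiar argument for adding a diagonal matrix to a tridiagonal one. Row $0$ of $L$ is zero. Deleting it leaves a tridiagonal matrix $D=D_0+xI$, where $D_0$ has Schur positive minors. Each principal minor of $D$ is a sum of powers of $x$ times principal minors of $D_0$, and so is Schur positive.

In any other minor $D[J,K]$, choose $i$ with $j_i\ne k_i$. The submatrix is then block triangular, with diagonal blocks of sizes $i-1$, $1$ and $r-i$. Every entry of $D$ is Schur positive, so induction on $r$ finishes the proof. ∎

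Lemmas 3, 4 and 5 together give the case $m=1$.

**Theorem 6.** *All minors of $V^{(1)}$ are Schur positive.*

These minors are homogeneous, because $V^{(1)}_{n,k}$ is homogeneous of degree $n-k$. Since
$$s_{(i,j)}(a,b)=a^ib^j+a^{i-1}b^{j+1}+\dots+a^jb^i,$$
the coefficient of each power of $x$ in each minor is a symmetric and unimodal polynomial in $a,b$.

## 4. Generalized formulas

Lemma 4 applies to other series as well. Let $\mathcal C$ be a subset of a commutative $\mathbb Q$-algebra that contains $\mathbb Q_{\ge0}$ and is closed under addition and multiplication.

**Theorem 7.** *Let $W(z)=\sum_{i\ge0} w_iz^i$ with $w_0=1$, and suppose that all minors of the lower triangular Toeplitz matrix $(w_{j-k})$ lie in $\mathcal C$. Let $Y=t+\cdots$ be the solution of $\theta Y=YW(Y)$. Then all minors of $([t^n]Y^k)_{n,k\ge0}$ lie in $\mathcal C$.*

*Proof.* We have $\theta (Y^k)=kY^kW(Y)$, so (5) holds with $L_{j,k}=kw_{j-k}$. Apply Lemma 4. ∎

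The entries of this matrix are hook length sums. Indeed, iterating $(\theta-1)Y=\sum_{d\ge2}w_{d-1}Y^d$ gives
$$[t^n]Y^k=\sum_{\mathcal P}\ \prod_{v\text{ internal}}\frac{w_{d(v)-1}}{\ell(v)-1}.$$
Here $\mathcal P$ runs over plane forests with $k$ trees, $n$ leaves and no vertex with exactly one child. The vertex $v$ has $d(v)$ children and $\ell(v)$ leaves below it. For $W=(1+az)(1+bz)$ and $k=1$, the sum equals $c_n/(n-1)!$.

We now turn to several marks. We need the following theorem of Helton and Vinnikov [7]. Suppose that $R\in\mathbb R[X,Y]$ satisfies $R(0,0)=1$, and that $z\mapsto R(az,bz)$ has only real zeros for all real $a,b$. Then
$$R(X,Y)=\det(I+XA+YB)$$
for some real symmetric matrices $A$ and $B$.

**Lemma 8.** *If such a polynomial $R$ also has nonnegative coefficients, then the Toeplitz matrix $C=\big([z^{j-k}]R(az,bz)\big)$ is coefficientwise totally positive in $a,b$.*

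*Proof.* The polynomial $\det(I+XA)=R(X,0)$ has no positive zero, so $A$ is positive semidefinite. The same holds for $B$.

The entries of $C$ are elementary symmetric functions of the eigenvalues of $aA+bB$. Each minor is therefore a nonnegative combination of Schur functions of these eigenvalues. For a partition $\nu$ of $d$, Schur–Weyl duality shows that the corresponding Schur function is a positive multiple of
$$\operatorname{tr}\big(E_\nu\,(aA+bB)^{\otimes d}\big),$$
where $E_\nu$ is the orthogonal projection onto the $\nu$-isotypic component for the symmetric group. Each coefficient of $(aA+bB)^{\otimes d}$ is a sum of tensor products of positive semidefinite matrices. Its trace against $E_\nu$ is thus nonnegative. ∎

**Theorem 9.** *For an integer $m\ne0$, the matrix $V^{(m)}$ is coefficientwise totally positive if and only if $m>0$.*

*Proof.* Define
$$\Pi_1(z)=z,\qquad \Pi_{m+1}(z)=z(1+az)(1+bz)\,\Pi_m'(z).$$
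By (4), $\theta^mF=\Pi_m(Z)$ for $m\ge1$. Induction shows that $\Pi_m(z)=zR_m(az,bz)$, where $R_m$ has nonnegative coefficients and constant term $1$. By Rolle's theorem, $\Pi_m$ has only real zeros for all real $a,b$. Hence Lemma 8 applies to the Toeplitz matrix $C$ of $R_m(az,bz)$.

Let $U_{j,k}=[z^j]\Pi_m(z)^k$. Row and column $0$ of $U$ are $(1,0,0,\dots)$, and
$$U_{j+1,k+1}=\sum_{i\le j}C_{j,i}U_{i,k}.$$
As in [4], Cauchy–Binet and induction on the size of the leading submatrix show that $U$ is coefficientwise totally positive. By (3),
$$V^{(m)}_{n,k}=\frac{n!}{k!}\,(MU)_{n,k}.$$
Theorem 6 and Cauchy–Binet now prove the assertion for $m>0$.

For any integer $m$, the minor on rows $2,3$ and columns $1,2$ at $x=0$ is
$$3\cdot4^m(a+b)^2-3^m(2a+b)(a+2b).$$
Its coefficient of $ab$ is $6\cdot4^m-5\cdot3^m$, which is negative for $m\le-1$. ∎

Finally, let $m=0$. Say that $(N,K)$ *interlaces* if $k_1\le n_1\le k_2\le\dots\le k_r\le n_r$. In that case $(N,J)$ and $(J,K)$ also interlace for every $J$ with $K\le J\le N$.

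**Theorem 10.** *If $(N,K)$ interlaces, then $V^{(0)}[N,K]$ is Schur positive.*

*Proof.* The matrix $V^{(0)}$ is the product of $(P_{n,j})$ and $\big(\binom jkx^{j-k}\big)$. The minors of the second factor are nonnegative multiples of powers of $x$. It therefore suffices to treat $Q_{n,k}=[t^n]F^k=k!P_{n,k}/n!$.

Regard $t$ as a series in $u=F$. The first equation of (4) becomes $dt/du=e^{-bu}-at$, whence $t=(e^{-au}-e^{-bu})/(b-a)$. Thus $F'=\sum_d\alpha_dF^d$, where
$$\sum_{d\ge0}\alpha_du^d=\Big(\sum_{d\ge0}(-1)^dh_d(a,b)\frac{u^d}{d!}\Big)^{-1}\tag{7}$$
and $h_d$ is the complete symmetric polynomial. Put $\alpha_d=0$ for $d<0$. Differentiating $F^{k+1}$ gives
$$(n+1)Q_{n+1,k+1}=(k+1)\sum_jQ_{n,j}\,\alpha_{j-k}.$$
Column $0$ of $Q$ is $(1,0,0,\dots)$, so we may assume that $0\notin K$. By Cauchy–Binet and induction on $n_r$, it is enough to prove that $\det(\alpha_{n_i-k_j})$ is Schur positive for every interlacing pair.

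If $n_i<k_{i+1}$ for some $i$, this determinant factors into two smaller ones of the same kind. We may therefore assume that $n_i=k_{i+1}$ for all $i<r$. Apart from the trivial determinant $\alpha_0=1$, the numbers $d_i=n_i-k_i$ are then positive. Let $d=\sum d_i$ and
$$S=\{d_1,\ d_1+d_2,\ \dots,\ d_1+\dots+d_{r-1}\}.$$
Expanding the Hessenberg determinant gives
$$\det(\alpha_{n_i-k_j})=\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}\,\alpha(S'),\tag{8}$$
where $\alpha(S')$ is the product of the $\alpha_\ell$ over the lengths $\ell$ of the intervals obtained by cutting $[d]$ after each element of $S'$.

Following Carlitz, Scoville and Vaughan [1], consider pairs $(\sigma,\omega)$ consisting of a permutation of $[d]$ and a word of length $d$ in the letters $a<b$. Weight a pair by the product of its letters. Call $i$ a *rise* if $\sigma_i<\sigma_{i+1}$ and $\omega_i\le\omega_{i+1}$.

The pairs with a rise at every $i<d$ have total weight $h_d(a,b)$. By (7) and inclusion–exclusion, the pairs with no rise have weight $d!\,\alpha_d$. Applying this to each interval, we see that the pairs whose rises all lie in $S'$ have weight $d!\,\alpha(S')$. Hence $d!$ times (8) is the weight of the pairs whose rise set is exactly $S$.

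For fixed $\sigma$, this condition depends only on the descent set of $\omega$. The words with a given descent set sum to a ribbon Schur polynomial in $a,b$, which is Schur positive. ∎
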